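\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\ind[1]{\mathbf{1}\{#1\}}
\newcommand\bb[1]{\bigl(#1\bigr)}
\newcommand\floor[1]{\lfloor #1 \rfloor}
\newcommand\ceil[1]{\lceil #1 \rceil}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}

\begin{document}
\title{Choice and memory in Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Achlioptas process, $r$ random edges on $n$ vertices are offered in each step, and a rule
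adds one of them to the graph. Bohman and Frieze showed that two choices suffice to delay the giant
component, using a rule that stores one bit for each vertex. Rules with no memory are known to be
unable to delay it. Here we close the gap between these results: for any $r=r(n)\ge2$, a rule with
$m\ge 2\log_2n$ bits of memory can delay the giant component if and only if $rm=\Omega(n)$.
In particular, with two choices, linear memory is necessary. This follows from an extremal
statement: when $rm=o(n)$, no rule produces asymptotically fewer components than the
Erd\H os--R\'enyi process after a linear number of steps. We also determine, up to a constant factor
and for all $r$ and $m$, the number of steps needed to build a Hamilton cycle; with unlimited memory
this was done by Krivelevich, Lubetzky and Sudakov. Here choice becomes useless at a different point,
namely when $rm=o(n/\log n)$. For the lower bounds we condition on a few snapshots of the memory,
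which restores enough independence to study the final graph directly.
\end{abstract}

\section{Introduction}
An \emph{Achlioptas process} builds a graph on $n$ vertices one edge at a time. In each step several
random edges are offered, and a rule must select one of them immediately. If the rule always takes the
first offer we obtain the Erd\H os--R\'enyi process~\cite{ER60}, in which a giant component appears
after $n/2$ steps. Achlioptas asked whether two offers per step are enough to postpone this by a constant
factor, and Bohman and Frieze~\cite{BF01} proved that they are. Many rules with this property have since
been analysed; see, for example,~\cite{SW07,RW17}. They all consult the graph built so far, and
even the simplest needs to know which vertices are isolated, which takes about $n$ bits. At the other extreme,
Beveridge, Bohman, Frieze and Pikhurko~\cite{BBFP} studied a class of rules with no memory at all, and
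showed that these cannot delay the giant component. In this paper we determine how much memory is required.

The model is as follows. Let $V=\{1,\ldots,n\}$, and let $G_0$ be the empty graph on $V$. In step $i$
we draw $r$ \emph{offers}, which are ordered pairs chosen independently and uniformly from $V^2$.
The two entries of an offer are its \emph{tail} and its \emph{head}. An \emph{$(r,m)$-rule} has a set of at most
$2^m$ states, one of which is initial. Given the step number $i$, its current state and the $r$ offers, it
selects one offer $e_i$ and moves to a new state. Adding $e_i$ to $G_{i-1}$ as an undirected edge gives
$G_i$; loops and multiple edges are allowed. The rule cannot inspect $G_{i-1}$, but there is no restriction
on the computation it performs within a step. Our lower bounds hold uniformly over all rules, so by conditioning
they also cover rules with free access to a random string.

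\begin{definition}[Conventions]
The parameters $r=r(n)\ge1$ and $m=m(n)$ are integers, and we always assume that $m\ge 2\log_2 n$,
so that the rule can store an edge. Limits are taken as $n\to\infty$, and \emph{whp} means with
probability tending to $1$. Step numbers such as $tn$ are rounded down, and $\log$ is the natural logarithm.
For a multigraph $G$ on $V$ with $e(G)$ edges and $c(G)$ components, $L_1(G)$ is the number of vertices in a
largest component, and $\nu(G)=e(G)-n+c(G)$ is the \emph{nullity}.
\end{definition}

For $0\le p\le 1$ and $t>0$, set
\begin{equation}\label{xidef}
 I(p)=p+(1-p)\log(1-p)=\sum_{k\ge2}\frac{p^k}{k(k-1)},\qquad
 \xi(t)=\max_{0\le p\le1}\bb{tp^2-I(p)}.
\end{equation}
Then $\xi(t)>0$ exactly when $t>1/2$. In this case the maximum is attained at the positive solution $\rho$ of
$1-\rho=e^{-2t\rho}$, and $\xi(t)=t(2\rho-\rho^2)-\rho$. Thus the Erd\H os--R\'enyi process has nullity
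$(\xi(t)+o(1))n$ whp after $tn$ steps. Our main result is that a rule with little memory cannot
do better.

\begin{theorem}[Little memory]\label{th_lower}
Suppose that $rm=o(n)$, and let $t>1/2$ and $\eps>0$ be constants. Under any $(r,m)$-rule, whp
\begin{equation}\label{nubd}
 \nu(G_{tn})\ge(\xi(t)-\eps)n
\end{equation}
and
\begin{equation}\label{L1bd}
 L_1(G_{tn})\ge\left(\frac{\xi(t)}{t}-\eps\right)\frac nr.
\end{equation}
\end{theorem}

The bound \eqref{nubd} is best possible for every $t$, since the rule may ignore all offers but the first.
In general the order $n/r$ in \eqref{L1bd} cannot be improved either; see Remark~\ref{rem_tight}.
In the other direction we have the following.

\begin{theorem}[Enough memory]\label{th_upper}
Suppose that $r\ge2$.

\textup{(i)} For every $\delta>0$ there is a constant $t>1/2$ such that, if $rm\ge\delta n$, then some
$(r,m)$-rule has $L_1(G_{tn})=O(\log n)$ whp.

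\textup{(ii)} If $r\to\infty$ and $rm/n\to\infty$, then the same conclusion holds for every constant $t<1$.
\end{theorem}

Say that a rule \emph{delays the giant} if $L_1(G_{tn})=O(\log n)$ whp for some constant $t>1/2$.
When $rm=o(n)$ we have $n/r\gg\log n$. So, for $r\ge2$, the two theorems show that \emph{the giant can be
delayed if and only if $rm=\Omega(n)$}. For fixed $r$ the criterion is unchanged if we ask only for
$L_1(G_{tn})=o(n)$. In particular, in Achlioptas's original setting $r=2$, the Bohman--Frieze rule uses the
least possible memory, up to a constant factor.

Our last result concerns another much studied use of choice, namely building a spanning structure
quickly. Let
\begin{equation}\label{Tdef}
 T=T(n,r,m)=n+\frac{n\log n}{r}+\min\left\{\frac{n^2}{rm},\ n\log n\right\}.
\end{equation}

\begin{theorem}[Hamilton cycles]\label{th_ham}
There are absolute constants $c,C>0$ such that the following hold for all $r$ and $m$.

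\textup{(i)} Under some $(r,m)$-rule, $G_{CT}$ is Hamiltonian whp.

\textup{(ii)} Under any $(r,m)$-rule, $G_{cT}$ has an isolated vertex whp.

\textup{(iii)} If $rm=o(n/\log n)$ and $0<\eps<1/2$ is constant, then under any $(r,m)$-rule,
$G_{(1/2-\eps)n\log n}$ has an isolated vertex whp.
\end{theorem}

It follows that $T$ is also the right order for connectivity and, when $n$ is even, for a perfect matching.
The Erd\H os--R\'enyi process becomes Hamiltonian after $(1/2+o(1))n\log n$ steps~\cite{KS83}, so in
case~(iii) choice does not even improve the leading constant.

\subsection{Relation to earlier work}
The question of how choice and memory can be traded against each other was raised by Benjamini for the
allocation of balls to bins. It was studied by Benjamini and Makarychev~\cite{BM} for $r=2$, and by Alon,
Gurel-Gurevich and Lubetzky~\cite{AGL} for general $r$. Among other results, the latter authors showed that
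if $rm/n$ is small then allocating linearly many balls to $n$ bins whp creates $\Omega(n)$ collisions.
They also showed that collisions can be avoided altogether if $rm/n$ and $r/\log n$ are large, under a mild further
condition on $m$. Theorems~\ref{th_lower} and~\ref{th_upper} place the threshold for the giant component at the same
order of $rm$. Our rules borrow from~\cite{AGL} the device of tracking only a moving window of vertices.
The lower bound needs a different argument. Collision counts describe the degrees of $G_{tn}$, whereas the presence
of a giant component depends on paths of unbounded length. Moreover, to reach the critical value $t=1/2$ we cannot
afford to lose a constant factor.

For graphs, the closest result that we know of is the memoryless case in~\cite{BBFP}. A memoryless rule adds
independent edges, so it produces an inhomogeneous random graph. For such graphs Bollob\'as, Janson and
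Riordan~\cite{BJR} showed, under their regularity assumptions, that the giant component appears no later than in
the homogeneous case. As soon as the rule has some memory the edges are dependent, and these results no longer apply.
We are not aware of any earlier result showing that a growing amount of memory is needed to delay the giant.

Krivelevich, Lubetzky and Sudakov~\cite{KLS} studied Hamiltonicity with unrestricted memory. They showed that the optimal
number of steps has order $n+(n/r)\log n$, and found its asymptotic value when $r\ll\log n$ and when $r\gg\log n$.
Theorem~\ref{th_ham} shows that the price of limited memory is the last term of \eqref{Tdef}. For example, a Hamilton
cycle can be built in $O(n)$ steps if and only if $r=\Omega(\log n)$ and $rm=\Omega(n)$.

\begin{remark}\label{rem_tight}
Suppose that $4\log n\le r\le n/\log n$ and that $t$ is constant. Then a rule with no memory achieves $L_1(G_{tn})=O(n/r)$.
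Split $V$ into halves $V_1$ and $V_2$, with $|V_2|=\ceil{n/2}$, and split $V_1$ into cells of size between $Cn/r$ and $2Cn/r$.
Take an offer lying inside a cell if there is one, and otherwise the first offer lying inside $V_2$. Since
$(3/4)^r=o(1/n)$, whp this is always possible. In each step the second case occurs with probability at most $e^{-C/3}$.
So for large $C=C(t)$ the graph on $V_2$ is a subcritical Erd\H os--R\'enyi graph, whose components have size $O(\log n)$.
\end{remark}

\begin{remark}
We leave two questions open. First, when $rm=\delta n$ with $\delta$ small, we do not determine the order in $\delta$ of
the best possible delay. Second, the lower bounds of~\cite{AGL,BM} hold in a stronger model, in which an adviser who sees the
whole history resets the memory before each step. Our proofs use the fact that the rule updates its own memory, and do not cover that model.
\end{remark}

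\subsection{The method in outline}
Whatever the rule does, the selected edge is one of the $r$ offers. Hence, for any function $g\ge0$ on $V^2$,
\begin{equation}\label{basic}
 \E[\,g(e_i)\mid\text{steps }1,\ldots,i-1\,]\le\frac{r}{n^2}\sum_{x,y\in V}g(x,y).
\end{equation}
We cut time into blocks of $b$ steps, and treat the states of the memory at the ends of the blocks as a fixed background.
Given this background, the blocks are independent. This is the rectangle property familiar from communication
complexity~\cite{KN}. A background plays a comparable role in the work of Kang and Riordan~\cite{KR}, who use the trajectory of the
number of isolated vertices to make static estimates for the Bohman--Frieze process.

If $b\ll n/r$, then by \eqref{basic} each block is a very sparse graph, and edges from one block are rarely close to
each other. If also $b\gg m$, then conditioning on $m$ bits per block cannot destroy this property. Both requirements can
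be met precisely when $rm=o(n)$. The edges of $G_{tn}$ then satisfy an approximate form of Mecke's formula for Poisson
processes~\cite{LP}. We apply this formula to the event that a vertex is joined to a sparse random set of marked vertices,
which is the ghost field of percolation theory~\cite{AB}. The result is an estimate for the nullity in terms of an unknown matrix of edge
intensities. A convexity argument shows that the estimate is smallest when this matrix is constant.

\section{Conditioning on the memory}\label{sec_cond}
Fix a rule and positive integers $b$ and $B$, and let $N=Bb$. \emph{Block $j$} consists of steps $(j-1)b+1,\ldots,jb$.
Let $\sigma_j$ be the state of the rule after $jb$ steps. In Section~\ref{sec_ham} we shall also reveal an \emph{observation} $o_j$,
which may be any prescribed function of the edges selected in block $j$; until then the observations are trivial.
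Call $\Pi=(\sigma_j,o_j)_{1\le j\le B}$ the \emph{record}. For a possible value $\pi$ of $\Pi$, write $\Pr_\pi$ and $\E_\pi$
for probability and expectation given $\Pi=\pi$, and set
\[
 \kappa(\pi)=-\log\Pr(\Pi=\pi).
\]
For any set $\cP$ of records and any $u\ge0$, summing over $\cP$ gives
\begin{equation}\label{count}
 \Pr\bb{\Pi\in\cP\text{ and }\kappa(\Pi)>\log|\cP|+u}\le e^{-u}.
\end{equation}
Given $\pi$, the \emph{free run} of block $j$ is obtained by running the rule through the steps of that block with unconditioned
offers, starting from the state $\sigma_{j-1}$ specified by $\pi$. Note that \eqref{basic} holds in the free run.

\begin{lemma}\label{lcond}
Under $\Pr_\pi$, the sequences of edges selected in the different blocks are independent. Moreover, there are numbers
$\kappa_j\ge0$ with $\sum_j\kappa_j=\kappa(\pi)$ that have the following property. Suppose that $X_1,\ldots,X_b$ take values in $[0,C]$,
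and that $X_i$ is a function of the first $i$ edges of block $j$. If, in the free run, the conditional expectation of each $X_i$ given the
earlier steps is at most $q$, then
\[
 \E_\pi\sum_{i=1}^bX_i\le C\kappa_j+2bq.
\]
\end{lemma}
\begin{proof}
Let $\cE_j$ be the event that the free run of block $j$ produces the pair $(\sigma_j,o_j)$ specified by $\pi$. This event depends only on
the offers in block $j$, and $\{\Pi=\pi\}=\bigcap_j\cE_j$. On this event the edges selected in each block are those of its free run.
This proves independence. Set $\kappa_j=-\log\Pr(\cE_j)$, so that $\sum_j\kappa_j=\kappa(\pi)$.

Let $X=\sum_iX_i$. Since $e^x\le1+2x$ on $[0,1]$, in the free run we have $\E e^{X/C}\le e^{2bq/C}$. By Jensen's inequality,
\[
 \exp\bb{\E_\pi X/C}\le\E_\pi e^{X/C}\le e^{\kappa_j}e^{2bq/C}.\qedhere
\]
\end{proof}

\section{Local probabilities}\label{sec_local}
Throughout this section $t$ is constant and $rm=o(n)$. Let $b=\ceil{\sqrt{mn/r}\,}$, so that
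\begin{equation}\label{bcond}
 m=o(b)\qquad\text{and}\qquad rb=o(n).
\end{equation}
Set $B=\floor{tn/b}$, $N=Bb=tn-o(n)$ and $G=G_N$. Call a record $\pi$ \emph{good} if $\kappa(\pi)\le Bm$.
There are at most $2^{Bm}$ records, so by \eqref{count} the record is good whp. Fix a good record $\pi$, and note that
\begin{equation}\label{kappasmall}
 \kappa(\pi)\le Nm/b=o(n).
\end{equation}
In this section $\Pr$ and $\E$ stand for $\Pr_\pi$ and $\E_\pi$, and all estimates are uniform over good records.

Each edge $uv$ gives rise to two \emph{arcs}, $(u,v)$ and $(v,u)$; a loop gives two equal arcs. Let $\Phi_j(v,u)$ be the expected
number of arcs $(v,u)$ arising from block $j$, and let $\Phi=\sum_j\Phi_j$. The matrix $\Phi$ is symmetric, and its entries sum to $2N$.

Fix constants $0<h<1$ and $D\ge1$; implicit constants may depend on $t$, $h$ and $D$. A vertex $v$ is \emph{light} if its expected degree
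$\sum_u\Phi(v,u)$ is at most $D$, and \emph{heavy} otherwise. There are at most $2N/D$ heavy vertices.
We \emph{mark} every heavy vertex, and we mark each light vertex with probability $h$, independently of everything else.
From now on $\Pr$ and $\E$ include the randomness of the marks.

A deterministic $V\times V$ matrix is \emph{bounded} if its entries are non-negative and all its row and column sums are $O(1)$.
Sums, products and transposes of bounded matrices are bounded. One example is the matrix $\Psi$ that agrees with $\Phi$ on pairs of
light vertices and is zero elsewhere.

\subsection{The basic identity}
We first show that $\Phi$ cannot be concentrated on a sparse set of pairs.

\begin{lemma}\label{lspread}
If $A$ is bounded, then $\sum_{u,v}\Phi(u,v)A(u,v)=o(n)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lcond} to each block, taking $X_i=A(x,y)+A(y,x)$ where $xy$ is the $i$th edge of the block.
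We have $X_i=O(1)$, and by \eqref{basic} we may take $q=O(r/n)$. The total is therefore $O(\kappa(\pi)+Nr/n)=o(n)$.
\end{proof}

Next we show that few edges of a block lie close to another edge of the same block. Regarding edges as sets of at most two vertices,
write $Q(e,f)=\sum_{v\in e}\sum_{x\in f}Q(v,x)$ for any matrix $Q$.

\begin{lemma}\label{lcrowd}
Let $Q$ be bounded. Let $f_1,\ldots,f_b$ be the edges of block $j$, and let $f_1',\ldots,f_b'$ be an independent copy of this sequence. Then
\[
 \E\sum_i\min\Bigl\{1,\sum_{k\ne i}Q(f_i,f_k)\Bigr\}+\E\sum_i\min\Bigl\{1,\sum_kQ(f_i',f_k)\Bigr\}=O(\kappa_j+rb^2/n).
\]
\end{lemma}
\begin{proof}
By adding the identity matrix we may assume that $Q(v,v)\ge1$ for all $v$. Call an edge \emph{fresh} if it is disjoint from all earlier edges
in its sequence. Set
\[
 X_i=\min\Bigl\{1,\sum_{k<i}Q(f_i,f_k)\Bigr\},\qquad X_k'=\sum_{i<k,\ f_i\text{ fresh}}Q(f_i,f_k).
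\]
Fresh edges are pairwise disjoint, so $X_k'=O(1)$. By \eqref{basic}, in the free run both $X_i$ and $X_k'$ have conditional expectation $O(rb/n)$.
Hence, by Lemma~\ref{lcond}, $\sum_iX_i$ and $\sum_kX_k'$ have expectation $O(\kappa_j+rb^2/n)$. If $f_i$ is not fresh then $X_i=1$.
So the first sum in the statement is at most $\sum_iX_i+\sum_kX_k'$.

In the second sum, the edges $f_i'$ that are not fresh contribute at most $\E\sum_iX_i$ in expectation. For the others, condition on the copy,
and apply Lemma~\ref{lcond} to the variables $\sum_{f_i'\text{ fresh}}Q(f_i',f_k)$, $1\le k\le b$. As before, these are $O(1)$ and have
conditional expectation $O(rb/n)$ in the free run.
\end{proof}

Let $G^j$ denote $G$ with the edges of block $j$ removed. Consider a real function $\varphi(H;v,u)$ of a multigraph $H$ on $V$ and an
ordered pair of vertices, which may also depend on the marks. Call $\varphi$ \emph{stable} if $\varphi=O(1)$ and there are uniformly bounded
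matrices $Q_1,\ldots,Q_B$ such that
\begin{equation}\label{stable}
 \E\bigl|\varphi(G^j+F;v,u)-\varphi(G^j;v,u)\bigr|\le\sum_{f\in F}Q_j(\{u,v\},f)
\end{equation}
for all $j$, $u$ and $v$ and every fixed multiset $F$ of edges. The following approximate Mecke formula is the basis of our calculations.

\begin{lemma}\label{lmecke}
If $\varphi$ is stable, then
\[
 \E\sum_{(v,u)}\varphi(G-vu;v,u)=\sum_{v,u\in V}\Phi(v,u)\,\E\varphi(G;v,u)+o(n),
\]
where the sum on the left is over the arcs of $G$, and $G-vu$ is $G$ with the one edge giving rise to the arc removed.
\end{lemma}
\begin{proof}
Block $j$ is independent of $G^j$ and of the marks. Hence
\begin{equation}\label{exact}
 \E\sum_{(v,u)\text{ in block }j}\varphi(G^j;v,u)=\sum_{v,u}\Phi_j(v,u)\,\E\varphi(G^j;v,u).
\end{equation}
On the left, replace $G^j$ by $G-vu$. Conditioning on block $j$ and using \eqref{stable} and $\varphi=O(1)$, we see that the
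error is at most a constant times the first expectation in Lemma~\ref{lcrowd}, with $Q=Q_j$. The right-hand side of \eqref{exact} is the
expectation of a sum over the arcs of an independent copy of block $j$. So replacing $G^j$ by $G$ there gives an error of at most a constant
times the second expectation in that lemma. Summing over $j$, the total error is $O(\kappa(\pi)+Nrb/n)$, which is $o(n)$ by \eqref{bcond}
and \eqref{kappasmall}.
\end{proof}

\subsection{Marked components}
A component is \emph{marked} if it contains a marked vertex, and \emph{unmarked} otherwise. For a multigraph $H$ on $V$, let $S_u(H)$ be
the indicator that $u$ lies in a marked component, and let $S(H)=(S_u(H))_{u\in V}$.

For a light vertex $v$, write $H-v$ for $H$ with $v$ deleted. Define a vector $S^v(H)$ by setting $S^v_v(H)=0$ and $S^v_u(H)=S_u(H-v)$ for $u\ne v$, and let
\[
 Y_v(H)=\sum_{\text{arcs }(v,u)\text{ of }H}S^v_u(H).
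\]
Neither $S^v(H)$ nor $Y_v(H)$ depends on whether $v$ is marked, and
\begin{equation}\label{SY}
 S_v(H)=0\quad\text{if and only if}\quad v\text{ is unmarked and }Y_v(H)=0.
\end{equation}
The \emph{pocket} $K_H(v)$ of a light vertex $v$ consists of $v$ together with the vertices of all unmarked components of $H-v$ that are adjacent to $v$.
The pocket of a heavy vertex is empty. For a light vertex $v$, any vertex $u$ and any multiset $F$ of edges, we have the following facts.
\begin{itemize}
\item[(P1)] If $u\notin K_H(v)$, then $S^v_u(H)=S_u(H)$.
\item[(P2)] If no edge of $F$ meets $K_H(v)$, then $S_v$ and $Y_v$ take the same values on $H+F$ as on $H$.
\item[(P3)] If no edge of $F$ meets $K_H(v)\cup K_H(u)$, then $S^v_u(H+F)=S^v_u(H)$.
\end{itemize}
The first two are immediate from the definitions. In (P3) we may assume that $u\ne v$ and that the component of $u$ in $H-v$ is unmarked.
If this component is adjacent to $v$, then it lies in $K_H(v)$. Otherwise it is an unmarked component of $H$, and so equals $K_H(u)$.
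In either case $F$ does not meet it.

\begin{lemma}\label{lpocket}
The matrices $W(v,x)=\Pr(x\in K_G(v))$ and $W_j(v,x)=\Pr(x\in K_{G^j}(v))$ have row sums at most $1+D/h$ and column sums at most $1/h$.
\end{lemma}
\begin{proof}
Fix a multigraph $H$ and consider only the randomness of the marks. A component of $H-v$ with $k$ vertices contributes at most
$k(1-h)^k\le1/h$ to the expected size of $K_H(v)$. So this expected size is at most $1+\deg_H(v)/h$. A light vertex has expected degree at most $D$
in $G$ and in $G^j$, which gives the bound on the row sums.

Now fix $x$, and list the vertices of its component in breadth-first order from $x$. If $x\in K_H(v)$ and $v\ne x$, then every vertex preceding $v$ in
the list lies in the component of $x$ in $H-v$, and so is unmarked. Hence the expected number of $v$ with $x\in K_H(v)$ is at most
$\sum_{k\ge0}(1-h)^k=1/h$.
\end{proof}

\subsection{A Poisson approximation}
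Let $\cS$ be the set of vectors in $\{0,1\}^V$ whose heavy coordinates are all $1$. It contains $S(H)$, and $S^v(H)$ for every light $v$.
For $S\in\cS$ define
\[
 \Lambda_v(S)=\sum_u\Phi(v,u)S_u,\qquad
 s_v(S)=\begin{cases}1-(1-h)e^{-\Lambda_v(S)}&\text{if $v$ is light,}\\ 1&\text{if $v$ is heavy.}\end{cases}
\]
Note that $h\le s_v\le1$. We shall show that, on average, $Y_v$ behaves like a Poisson variable with mean $\Lambda_v$. In view of \eqref{SY},
this will allow us to replace $S_v$ by $s_v$.

Call a family of deterministic functions $w_v:\cS\to\mathbb{R}$, indexed by the light vertices, \emph{smooth} if $w_v=O(1)$ and there is a
bounded matrix $A$ such that
\begin{equation}\label{smooth}
 |w_v(S)-w_v(S')|\le\sum_u(\Psi A)(v,u)\,|S_u-S_u'|
\end{equation}
for all light $v$ and all $S,S'\in\cS$. The family $(\Lambda_v)$ is smooth, with $A$ the identity. Sums and products of smooth families are smooth,
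and so is a fixed Lipschitz function of a smooth family. In particular $(s_v)$ is smooth. The family
\begin{equation}\label{wstar}
 w_v^*(S)=\sum_x\frac{\Phi(v,x)}{s_x(S)}
\end{equation}
is also smooth: it is at most $D/h$ for light $v$, and it satisfies \eqref{smooth} with $A=h^{-2}\Psi$.

\begin{lemma}\label{lpoisson}
Let $(w_v)$ be smooth, and write $S=S(G)$. Then
\[
 \sum_{v\text{ light}}\E\bigl[(S_v-s_v(S))\,w_v(S)\bigr]=o(n).
\]
\end{lemma}
\begin{proof}
We use an interpolation in the style of the Chen--Stein method~\cite{Chen}. All sums over $v$ in this proof are over light vertices.
For $0\le\tau\le1$ let
\[
 \psi_v(\cdot)=e^{-(1-\tau)\Lambda_v(\cdot)}w_v(\cdot).
\]
This family is smooth, uniformly in $\tau$; let $A$ be a corresponding matrix in \eqref{smooth}. For $\tau<1$ define
\[
 \varphi(H;v,u)=S^v_u(H)\,(1-\tau)^{Y_v(H)}\,\psi_v(S^v(H))
\]
if $v$ is light, and $\varphi(H;v,u)=0$ if $v$ is heavy.

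Suppose that no edge of $F$ meets $K_H(v)\cup K_H(u)$. By (P2) and (P3), adding $F$ to $H$ leaves the first two factors of $\varphi$ unchanged,
and changes the third by at most
\[
 \sum_z(\Psi A)(v,z)\,\ind{\text{some edge of $F$ meets }K_H(z)}.
\]
Taking $H=G^j$, it follows that \eqref{stable} holds with $Q_j=CW_j+\Psi AW_j$ for a suitable constant $C$. By Lemma~\ref{lpocket}, $\varphi$ is
therefore stable, uniformly in $\tau$.

Write $Y_v=Y_v(G)$ and $S^v=S^v(G)$. Removing an edge $vu$ does not change $S^v$, and if $S^v_u=1$ then it reduces $Y_v$ by one.
So Lemma~\ref{lmecke} gives
\[
 \sum_v\E\bigl[Y_v(1-\tau)^{Y_v-1}\psi_v(S^v)\bigr]=\sum_v\E\bigl[\Lambda_v(S^v)(1-\tau)^{Y_v}\psi_v(S^v)\bigr]+o(n).
\]
This says that $\sum_v\E[(1-\tau)^{Y_v}\psi_v(S^v)]$ has derivative $o(n)$ with respect to $\tau$, uniformly on $[0,1)$. Comparing its values at
$\tau=1$ and $\tau=0$, we obtain
\[
 \sum_v\E\bigl[\ind{Y_v=0}\,w_v(S^v)\bigr]=\sum_v\E\bigl[e^{-\Lambda_v(S^v)}w_v(S^v)\bigr]+o(n).
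\]
Multiply by $1-h$. The mark of $v$ is independent of $(Y_v,S^v)$, so by \eqref{SY},
\begin{equation}\label{almost}
 \sum_v\E\bigl[(1-S_v)\,w_v(S^v)\bigr]=\sum_v\E\bigl[(1-s_v(S^v))\,w_v(S^v)\bigr]+o(n).
\end{equation}

It remains to replace $S^v$ by $S$. The families $(w_v)$ and $((1-s_v)w_v)$ both satisfy \eqref{smooth} with some bounded matrix $A'$.
By (P1), the replacement changes each side of \eqref{almost} by at most
\[
 \sum_{v,u}(\Psi A')(v,u)W(v,u)\le\sum_{v,x}\Phi(v,x)\,\bb{W(A')^{\mathsf T}}(v,x).
\]
This is $o(n)$ by Lemmas~\ref{lpocket} and~\ref{lspread}.
\end{proof}

\section{The largest component}
\subsection{The lower bound}
We now use the estimates of Section~\ref{sec_local} to bound the expected nullity, keeping the notation of that section.

\begin{lemma}\label{lnull}
Let $\eta=-\log(1-h)$. For every $p\in[0,1]$, uniformly over good records $\pi$,
\[
 \E_\pi\nu(G)\ge p^2N-(I(p)+\eta)n-2N/D-o(n).
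\]
\end{lemma}
\begin{proof}
Write $S=S(G)$, $\Lambda_v=\Lambda_v(S)$ and $s_v=s_v(S)$. Let $Z$ be the number of edges in unmarked components of $G$.
In any component the number of vertices exceeds the number of edges by at most one, so $c(G)\ge\sum_v(1-S_v)-Z$. Hence
\[
 \nu(G)\ge N-Z-\sum_vS_v.
\]
Let $\varphi(H;v,u)=(1-S_v(H))(1-S_u(H))$. By (P2) and Lemma~\ref{lpocket} this function is stable. An edge $vu$ lies in an unmarked component of $G$
exactly when $\varphi(G-vu;v,u)=1$. So by Lemma~\ref{lmecke},
\[
 \E Z=\frac12\E\sum_{v,u}\Phi(v,u)(1-S_v)(1-S_u)+o(n)=N-\E\sum_v\bb{\Lambda_v-\tfrac12S_v\Lambda_v}+o(n).
\]
We now apply Lemma~\ref{lpoisson} with $w_v=1+\Lambda_v/2$, noting that $S_v=s_v$ for heavy $v$. This gives
\begin{equation}\label{nu1}
 \E\nu(G)\ge\E\sum_v\bb{\Lambda_v-\tfrac12s_v\Lambda_v-s_v}-o(n).
\end{equation}

Next, since $\Phi$ is symmetric and $x+1/x\ge2$ for $x>0$,
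\[
 2N\le\sum_{u,v}\Phi(u,v)\frac{s_u}{s_v}=\sum_us_uw_u^*(S),
\]
where $w_u^*$ is defined by \eqref{wstar} for all $u$. By Lemma~\ref{lpoisson} we may replace $s_u$ by $S_u$ in the last sum, changing its expectation by $o(n)$.
As $\sum_uS_uw_u^*(S)=\sum_v\Lambda_v/s_v$, we conclude that
\begin{equation}\label{nu2}
 2N\le\E\sum_v\frac{\Lambda_v}{s_v}+o(n).
\end{equation}
Combining \eqref{nu1} with $p^2/2$ times \eqref{nu2} gives
\begin{equation}\label{nu3}
 \E\nu(G)\ge p^2N+\E\sum_vf_v-o(n),\quad\text{where}\quad f_v=\Lambda_v\left(1-\frac{s_v}2-\frac{p^2}{2s_v}\right)-s_v.
\end{equation}

If $v$ is heavy then $s_v=1$, so $f_v\ge-1$. Suppose that $v$ is light, and write $s=s_v$ and $\lambda=-\log(1-s)$. Then $\Lambda_v=\lambda-\eta$,
$I(s)=s-(1-s)\lambda$ and $I'(s)=\lambda$. The coefficient of $\Lambda_v$ in $f_v$ is at most $1$, so
\[
 f_v+\eta\ge\lambda\left(1-\frac s2-\frac{p^2}{2s}\right)-s=-I(s)-(p^2-s^2)\frac{I'(s)}{2s}.
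\]
The power series in \eqref{xidef} shows that $y\mapsto I(\sqrt y)$ is convex on $[0,1]$. It therefore lies above its tangent at $y=s^2$,
so the last expression is at least $-I(p)$. Since there are at most $2N/D$ heavy vertices, the lemma follows from \eqref{nu3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_lower}]
Choose $p$ attaining the maximum in \eqref{xidef}, and then $h$ small and $D$ large. By Lemma~\ref{lnull}, for large $n$ we have
$\E_\pi\nu(G)\ge(\xi(t)-\eps/2)n$ for every good record $\pi$. Under $\Pr_\pi$ the blocks are independent, and changing one block changes $\nu(G)$ by at most $b$.
By the Efron--Stein inequality, $\nu(G)$ thus has variance at most $Bb^2=o(n^2)$. The record is good whp and $\nu(G_{tn})\ge\nu(G)$,
so \eqref{nubd} follows from Chebyshev's inequality.

For \eqref{L1bd} we return to the unconditioned process. Let $a=\xi(t)/t-\eps$, which we may assume is positive.
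The nullity increases in step $i$, and then by one, only if both ends of $e_i$ lie in the same component of $G_{i-1}$. By \eqref{basic}, this has conditional
probability at most $rL_1(G_{i-1})/n$. Hence the number of steps $i\le tn$ in which the nullity increases while $L_1(G_{i-1})<an/r$ is stochastically
dominated by a binomial variable with mean at most $atn$. Whp this number is less than $(\xi(t)-\eps t/2)n$. By \eqref{nubd}, applied with $\eps t/2$ in
place of $\eps$, whp the nullity also increases in some step with $L_1(G_{i-1})\ge an/r$.
\end{proof}

\subsection{Delaying the giant}
\begin{proof}[Proof of Theorem~\ref{th_upper}]
Given $1/2<t<1$, let $\gamma=(1-t)/2$ and $\ell=\floor{\min\{m,\gamma n\}/2}$. Choose $\floor{n/\ell}$ disjoint \emph{windows}, each consisting of $\ell$ vertices.
The rule stores the index of the current window, and one bit for each of its vertices, recording whether that vertex has been \emph{served}.
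This takes at most $n2^\ell\le2^m$ states.

If any of the offers $2,\ldots,r$ has as its tail an unserved vertex of the current window, the rule selects the first such offer. This edge is called \emph{special},
and its tail becomes served. Otherwise the rule selects offer $1$, and this edge is called \emph{ordinary}. As soon as at most $\gamma\ell$ vertices of the window
are unserved, the rule moves to the next window. Since $(1-\gamma)(n-\ell)>tn$, it does not run out of windows in $tn$ steps.

Let $A$ be the set of vertices served in the first $tn$ steps, and let $a=|A|/n\le t$. Each step is special with conditional probability at least
\[
 \alpha=1-\exp\bb{-\gamma(r-1)\ell/n}.
\]
In case (i), for all $t\le3/4$ and large $n$ we have $\alpha\ge\alpha_0$, where $\alpha_0>0$ depends only on $\delta$. So whp $a\ge a_0=\alpha_0/4$, and we
choose $t>1/2$ with $2t<1+a_0^2$. In case (ii) we have $\alpha\to1$. As $2t<1+t^2$, there is again a constant $a_0$ such that
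\[
 2t<1+a_0^2\qquad\text{and}\qquad a\ge a_0\ \text{ whp}.
\]

Condition on the tails of offers $2,\ldots,r$ in all steps, and suppose that $a\ge a_0$. These tails determine $A$ and every decision of the rule. So the
ordinary edges, of which there are at most $(t-a)n$, are uniform pairs, the heads of the special edges are uniform vertices, and all of these are independent.

We explore the component of a given vertex using two kinds of task. To \emph{scan} $v$ is to reveal all ordinary edges at $v$ and all special edges with head $v$.
To \emph{follow} $v\in A$ is to reveal the head of its special edge. Each newly discovered vertex creates a scan task. It also creates a follow task if it lies in $A$ and its
special edge is unrevealed. Let $\zeta=(1+a_0^2-2t)/3$. Give each scan task weight $1$, and each follow task weight $y=(1+\zeta)/(1-a)$.

At any stage, the ends of the unrevealed ordinary edges and the unrevealed heads are independent and uniform on the unscanned vertices. Thus, during the first
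$O(\log n)$ tasks, a follow task creates new tasks of expected total weight at most
\[
 1+ay+o(1)=y-\zeta+o(1).
\]
A vertex discovered as the tail of a special edge creates no follow task. So for a scan task the corresponding bound is
\[
 2(t-a)(1+ay)+a+o(1)=1-\frac{1+a^2-2t-2(t-a)a\zeta}{1-a}+o(1)\le1-\zeta+o(1).
\]
Hence the total weight of the pending tasks has drift at most $-\zeta+o(1)$. Its increments are dominated by a constant multiple of a binomial variable of bounded mean, plus a constant,
and so have uniformly bounded exponential moments. By the exponential Markov inequality, for a large constant $C$ the exploration lasts for more than $C\log n$ tasks with
probability $o(1/n)$. A union bound over the starting vertex completes the proof.
\end{proof}

\section{Hamilton cycles}\label{sec_ham}
In this section we prove Theorem~\ref{th_ham}. For the lower bounds we condition on a record as before. To obtain a statement that holds whp, we
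test random vertices one at a time, adding the outcome of each test to the record.

\begin{lemma}\label{liso}
For every $0<\eps<1/2$ there is a $\delta>0$ such that, if $N\le(1/2-\eps)n\log n$ and $N\le\delta n^2/(rm)$, then under any $(r,m)$-rule $G_N$ has an isolated vertex whp.
\end{lemma}
\begin{proof}
Let $\eta=\eps/5$ and $\delta=\eta^3/400$. We may assume that $N\ge n/4$, since otherwise there are too few edges to cover $V$. Then $n/r\ge m/(4\delta)\to\infty$.
Set $b=\floor{\eta n/(8r)}$ and $B=\ceil{N/b}$. For large $n$ we have $B\le20rN/(\eta n)$, so
\begin{equation}\label{Bm}
 Bm\le\eta^2n/20.
\end{equation}
Increasing $N$ to $Bb\le N+n$, we may assume that $N=Bb$ and $2N\le(1-\eps)n\log n$. We keep \eqref{Bm}, and make no further use of $\delta$.

\begin{claim}\label{Claim}
For any choice of observations, and any record $\pi$ with $\kappa(\pi)\le\eta^2n/16$, a uniformly random vertex is isolated in $G_N$ with
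$\Pr_\pi$-probability at least $n^{-1+\eps/2}$, provided that $n$ is large.
\end{claim}

To prove the claim, let $p_j(v)$ be the $\Pr_\pi$-probability that some edge of block $j$ meets $v$, and let $U_j=\{v:p_j(v)>\eta\}$. Apply Lemma~\ref{lcond},
with $X_i$ the number of ends of the $i$th edge of the block that lie in $U_j$. By \eqref{basic} we may take $C=2$ and $q=2r|U_j|/n$, so
\[
 \eta|U_j|\le2\kappa_j+4rb|U_j|/n\le2\kappa_j+\eta|U_j|/2.
\]
Hence $\sum_j|U_j|\le4\kappa(\pi)/\eta\le\eta n/4$. Also $\sum_v\sum_jp_j(v)\le2N$, so at least $\eta n/2$ vertices satisfy $\sum_jp_j(v)\le(1+\eta)2N/n$.
At least $\eta n/4$ of these lie in no $U_j$. Since the blocks are independent, each such vertex is isolated with probability
\[
 \prod_j(1-p_j(v))\ge\exp\Bigl(-(1+\eta)\sum_jp_j(v)\Bigr)\ge n^{-(1+\eta)^2(1-\eps)}.
\]
As $(1+\eta)^2(1-\eps)<1-\eps/2$, the claim follows.

Now let $s=\ceil{n^{1-\eps/3}}$, and choose vertices $z_1,\ldots,z_s$ uniformly, independently of each other and of the process. Given these vertices,
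let $\Pi_k$ be the record in which $o_j$ is the set of indices $i\le k$ such that block $j$ meets $z_i$. Let $\kappa^{(k)}=\kappa(\Pi_k)$, computed conditionally on the $z_i$.
Then $\kappa^{(k)}$ is determined by $z_1,\ldots,z_k$ and $\Pi_k$, and it is non-decreasing in $k$.

The expected number of pairs $(i,j)$ such that block $j$ meets $z_i$ is at most $2sN/n\le s\log n$. So whp there are at most $s\log^2n$ such pairs.
The number of values of $\Pi_s$ with this property is at most
\[
 2^{Bm}(sB+1)^{s\log^2n}=2^{Bm}e^{o(n)}.
\]
By \eqref{count} and \eqref{Bm}, whp $\kappa^{(s)}\le\eta^2n/16$.

Let $\cE_k$ be the event that $\kappa^{(k)}\le\eta^2n/16$ and none of $z_1,\ldots,z_k$ is isolated in $G_N$. These events are decreasing in $k$, and $\cE_k$ is
determined by $z_1,\ldots,z_k$ and $\Pi_k$. By Claim~\ref{Claim}, $\Pr(\cE_{k+1})\le(1-n^{-1+\eps/2})\Pr(\cE_k)$. Thus $\Pr(\cE_s)\to0$, and whp some $z_i$ is isolated.
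\end{proof}

For the upper bound we let the window slide, so that it contains only vertices that still need an edge. The point is that such a window can be stored with a bounded number of bits per vertex.

\begin{lemma}\label{lout}
There is an $(r,m)$-rule which whp, within
\[
 O\left(n+\frac{n\log n}{r}+\frac{n^2}{rm}\right)
\]
steps, joins each vertex to four vertices chosen independently and uniformly from $V$. The implicit constant is absolute.
\end{lemma}
\begin{proof}
Let $k=\floor{c_0\min\{m,n\}}$, where $c_0>0$ is a small absolute constant; note that $k\ge c_0\log n$ for large $n$. The rule makes four \emph{passes}.
In each pass it maintains a pointer $p$ and a set $U\subseteq\{1,\ldots,p\}$, starting with $p=k$ and $U=\{1,\ldots,k\}$. If some offer has its tail in $U$, the rule selects the first
such offer and \emph{serves} its tail, removing it from $U$. If $p<n$, it then increases $p$ by one and adds the new value of $p$ to $U$. If no offer has its tail in $U$,
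the rule selects offer $1$. The pass ends when $U$ is empty.

Each vertex is served once in each pass. All decisions depend only on tails, so the corresponding heads are independent and uniform. It remains to bound the time and the memory used.

\smallskip
\emph{Time.} When $|U|=u$, a vertex is served with probability $1-(1-u/n)^r\ge\frac12\min\{1,ru/n\}$. So the length of a pass is a sum of $n$ independent geometric variables,
with means at most $2+2n/(ru)$. Here $u=k$ for all but $k-1$ of the variables, and $u=k-1,\ldots,1$ for the rest. The sum of the means is at most
\[
 M=2n+\frac{2n^2}{rk}+\frac{2n}{r}(1+\log n),
\]
and each mean is $o(M)$. Hence the variance is $o(M^2)$, and whp each pass takes at most $2M$ steps.

\smallskip
\emph{Memory.} While $|U|=k$, think of the elements of $U$ as occupying $k$ slots. Each service replaces the vertex in a uniformly random slot, independently of the past.
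After a given number of services, let $a_i$ be the number of services since slot $i$ was last refilled, or since the start of the pass if it has not been refilled.
The \emph{age} $p+1-u$ of the vertex $u$ in slot $i$ is a positive integer, and is at most $k+a_i$.

For integers $\alpha_1,\ldots,\alpha_k\ge0$, looking back over the previous services gives
\[
 \Pr(a_i\ge\alpha_i\text{ for all }i)\le\prod_{j\ge1}\left(1-\frac{|\{i:\alpha_i\ge j\}|}{k}\right)\le\exp\Bigl(-\frac1k\sum_i\alpha_i\Bigr).
\]
Let $L=\ceil{10/c_0}$. There are at most $2^{Lk+k}$ ways to write $Lk$ as an ordered sum of $k$ non-negative integers. Therefore
\[
 \Pr\Bigl(\sum_i\floor{a_i/k}\ge Lk\Bigr)\le2^{Lk+k}e^{-Lk}\le n^{-2}.
\]
So whp, whenever $|U|=k$ in any of the four passes, the ages sum to at most $Z=(L+2)k^2$. The number of $k$-element sets of positive integers with sum at most $Z$ is at most
\[
 \binom Zk\Big/k!\le\bb{e^2(L+2)}^k.
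\]
At the end of a pass, when $|U|<k$, the ages form a subset of such a set. Hence whp the pass number, the pointer and the set $U$ always lie in a fixed collection of at most
$4n\bb{2e^2(L+2)}^k$ possibilities. Since $n\le2^{m/2}$, this number is less than $2^m$ if $c_0$ is small enough and $n$ is large. The rule uses these states, together with one
further state which it enters on finishing or if the collection is ever left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_ham}]
For (i), suppose first that $n^2/(rm)\ge n\log n$. Then we always select offer $1$, and $G_{n\log n}$ is Hamiltonian whp by~\cite{KS83}.
Otherwise we use the rule of Lemma~\ref{lout}, which whp finishes within $O(T)$ steps. For any one vertex, the probability that its four heads fail to include three distinct vertices
other than itself is $O(n^{-2})$. So whp the graph contains the random $3$-out graph, in which each vertex independently chooses three uniformly random neighbours.
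Bohman and Frieze~\cite{BF09} proved that this graph is Hamiltonian whp.

For (ii), it suffices to treat the three terms of \eqref{Tdef} separately. After $n/4$ steps there is certainly an isolated vertex. In the first $(n/4r)\log n$ steps the offers
contain at most $(n/2)\log n$ independent uniform vertices in total, so by the coupon collector estimate whp some vertex is never offered. The third term is covered by
Lemma~\ref{liso} with $\eps=1/4$.

Finally, if $rm=o(n/\log n)$ then $n\log n=o(n^2/(rm))$, so (iii) is immediate from Lemma~\ref{liso}.
\end{proof}

\end{document}
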